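\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\para}{\par\medskip\refstepcounter{thm}\textbf{\thethm.}\ }
\newcommand{\remarks}{\par\medskip\refstepcounter{thm}\noindent\textbf{Remarks \thethm.}\ }
\renewcommand\a{\alpha}
\renewcommand\b{\beta}
\newcommand\g{\gamma}
\newcommand\la{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\iv{^{-1}}
\newcommand\CL{\mathcal L}
\newcommand\CP{\mathcal P}
\newcommand\CQ{\mathcal Q}
\newcommand\CR{\mathcal R}
\newcommand\CY{\mathcal Y}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\arm{\operatorname{arm}}
\newcommand\leg{\operatorname{leg}}
\newcommand\Hess{\operatorname{Hess}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

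\title{Macdonald polynomials at $q=t$ and Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haglund, Kim, Oh and Yoo conjectured that a specialization of the integral
form Macdonald polynomials expands positively in the chromatic symmetric
functions of natural unit interval graphs. We show that in every degree
$n\ge 12$ there is a partition for which no such expansion with non-negative
integer coefficients exists. The proof rests on a formula which expresses the
modified Macdonald polynomial at $q=t$, for every partition not containing
$(4,3,2,1)$, through the cohomology of parabolic Hessenberg varieties. The same
formula shows that the Garsia--Haiman modules of these partitions have unimodal
Hilbert functions.
\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}
\par\medskip

Let $J_\mu(x;q,t)$ be the integral form Macdonald polynomial of a partition
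$\mu$ of $n\ge1$, and let $J_\mu^{(\a)}$ be the corresponding Jack polynomial.
The limit
\[
\lim_{q\to1}\frac{J_\mu(x;q,q^{-k})}{(q-1)^n}=k^nJ_\mu^{(-1/k)}(x)
\]
is a polynomial in $k$ without constant term. We write it as
$\sum_{r=1}^n\binom kr F_{\mu,r}$. Haglund, Oh and Yoo [HOY, Theorem 4.4]
proved that the analogous coefficients of their $\a$-chromatic symmetric
functions expand positively in the chromatic symmetric functions of natural
unit interval graphs, which are the graphs attached to Dyck paths. Haglund,
Kim, Oh and Yoo [HKOY, \S7] conjectured an expansion of the same form for
$F_{\mu,r}$. We consider their conjecture with integer coefficients, that is,
the statement
\begin{equation*}
\tag{*}
F_{\mu,r}\ \text{ is a sum of chromatic symmetric functions of natural unit
interval graphs,}
\end{equation*}
where repetitions are allowed. If real coefficients are admitted instead, the
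statement is equivalent to the $e$-positivity of $F_{\mu,r}$, by Hikita's
theorem [Hi] and because each $e_\la$ is a positive multiple of the function of
a disjoint union of complete graphs. Our results say nothing against that
weaker statement. The first result is that (*) is false.

\begin{thmA}
Let $\mu=(a,4,1)$ with $a\ge7$. Then $F_{\mu,1}$ is not a sum of chromatic
symmetric functions of natural unit interval graphs. Hence {\rm(*)} fails in
every degree $n\ge12$.
\end{thmA}

The function $F_{\mu,1}$ is the value at $q=1$ of a function $X_\mu$, which is
a plethystic transform of the modified Macdonald polynomial
$\tilde H_\mu(x;q,q)$. If $X_\mu$ were always a chromatic quasisymmetric
function, then the Hilbert function of every Garsia--Haiman module, graded by
total degree, would be the sequence of even Betti numbers of a Hessenberg
variety, and so would be unimodal. Theorem A rules out this argument. The second
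result gives its conclusion for a class of partitions containing those of
Theorem A. Put $d(\mu)=n(\mu)+n(\mu')$.

\begin{thmB}
Assume that the diagram of $\mu$ does not contain $(4,3,2,1)$. Then every Schur
coefficient of $q^{d(\mu)/2}X_\mu$ is a polynomial in $q$ whose coefficients
are non-negative, symmetric and unimodal about $d(\mu)/2$. In particular the
Garsia--Haiman module of $\mu$ has a unimodal Hilbert function.
\end{thmB}

We have not been able to remove the hypothesis on $\mu$ from Theorem B.

Both theorems follow from one formula (Theorem \ref{main}), which is proved as
follows. By a theorem of Garsia and Tesler we may assume that $\mu$ has at most
three parts, all distinct. In that case the Cauchy identity characterizes
$X_\mu$ by a triangularity condition and an eigenvalue equation in three
auxiliary variables. We then show that the generating function for the
colourings of a chain of three cliques is obtained from the Cauchy kernel by a
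difference operator with four terms. After composition with an operator with
two terms, this operator intertwines the Macdonald operator with a sum of
shifts. So a certain positive combination of chromatic functions satisfies the
characterization. Theorem B follows from this by the hard Lefschetz theorem.
For Theorem A we read off enough invariants of a hypothetical graph to reduce
it to fourteen cases, and we exclude each of them.

Let us recall earlier work. Haglund and Wilson [HW] expanded every $J_\mu$ in
chromatic quasisymmetric functions, with coefficients of both signs. Explicit
expansions in another basis are due to Jing and J\'ozefiak [JJ] for two rows, to
Lassalle [La] for three rows, and to Lassalle and Schlosser [LS] in general.
For two rows, specializations of Macdonald polynomials were identified with
unicellular LLT polynomials by Lee, Oh and Rhoades [LOR], and we claim no
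novelty for that case. The composite operator of Section 3 is a shift operator
of the kind known from the work of Etingof and Styrkas [ES] and Chalykh [Ch].
What we need, and prove directly, is its factorization through graph colourings.

\par\bigskip
{\bf Contents}
\par\medskip
1. \ Macdonald polynomials at $q=t$
\par
2. \ Chains of three cliques
\par
3. \ A shift operator
\par
4. \ Unimodality
\par
5. \ Failure of the chromatic expansion

\section{Macdonald polynomials at $q=t$}

\para
We follow the notation of [M] for partitions and symmetric functions. In
particular $\le$ is the dominance order. Put $q=v^2$, $\ve=v-v\iv$,
$[r]=(v^r-v^{-r})/\ve$ and $[r]!=[1][2]\cdots[r]$. For a cell $u=(i,j)$ of
$\mu$ put $d(u)=i+j-2$, so that $d(\mu)=\sum_ud(u)$. We define
\begin{equation}\label{defX}
X_\mu=v^{n(\mu)-n(\mu')}(1-q\iv)^{-n}J_\mu(x;q,q\iv).
\end{equation}
The value of $X_\mu$ at $v=1$ is $J_\mu^{(-1)}=F_{\mu,1}$. Since
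$\tilde H_\mu(x;q,t)=t^{n(\mu)}J_\mu[x/(1-t\iv);q,t\iv]$, we have
\begin{equation}\label{pleth}
\tilde H_\mu(x;q,q)=v^{d(\mu)}(1-q\iv)^nX_\mu[x/(1-q\iv)].
\end{equation}
By Haiman's theorem [Ha], $\tilde H_\mu(x;q,t)$ is the bigraded Frobenius
characteristic of the Garsia--Haiman module $R_\mu$. The substitution in
(\ref{pleth}) multiplies the coefficient of $x_1\cdots x_n$ by
$(1-q\iv)^{-n}$. Hence, for the grading by total degree,
\begin{equation}\label{hilb}
\sum_i(\dim R_\mu^i)q^i=v^{d(\mu)}\cdot
(\text{the coefficient of $x_1\cdots x_n$ in $X_\mu$}).
\end{equation}

\begin{lem}\label{reduce}
If $\mu$ does not contain $(4,3,2,1)$, then there is a partition $\la$ of $n$
with at most three parts, all distinct, such that $d(\la)=d(\mu)$ and
$X_\la=X_\mu$.
\end{lem}

\begin{proof}
Garsia and Tesler [GT] proved that each Schur coefficient of
$\tilde H_\mu(x;q,t)$ is the value at
$B_\mu=\sum_{(i,j)\in\mu}t^{i-1}q^{j-1}$ of a symmetric function which does not
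depend on $\mu\vdash n$ and whose coefficients are Laurent polynomials in
$q,t$. By (\ref{pleth}), $X_\mu$ therefore depends only on the numbers
$h_d=\sharp\{u\in\mu\mid d(u)=d\}$.

Let $m$ be the least $d$ such that $h_d\le d$. The hypothesis means that
$m\le3$. For $d\ge m$, some cell $(i_0,j_0)$ of the $d$-th antidiagonal lies
outside $\mu$. Send a cell $(i,j)\in\mu$ of this antidiagonal to $(i,j-1)$ if
$i<i_0$, and to $(i-1,j)$ if $i>i_0$. This map is injective, so
$h_d\le h_{d-1}$. Thus for $1\le i\le m$ the set $\{d\mid h_d\ge i\}$ is an
interval starting at $i-1$, and its right end decreases weakly with $i$. Let
$\la_i$ be its cardinality. Then $\la_1>\dots>\la_m$, and $\la$ has the same
numbers $h_d$ as $\mu$.
\end{proof}

\para
Let $\a,\b,\g$ be three variables, and let $T_\a$ be the substitution
$\a\mapsto q\a$, and similarly for $T_\b,T_\g$. Put
\[
\theta(y,z)=\frac{v\iv y-vz}{y-z},\qquad
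D_3=\sum_{y\in\{\a,\b,\g\}}\Bigl(\prod_{z\ne y}\theta(y,z)\Bigr)T_y .
\]
Thus $D_3$ is $q$ times the Macdonald operator in three variables at $t=q\iv$.
By [M, VI, \S3] it preserves the space of symmetric polynomials in $\a,\b,\g$,
and
\begin{equation}\label{tri}
D_3m_\la=E_\la m_\la+\sum_{\nu<\la}a_{\la\nu}m_\nu,\qquad
E_\la=q^{\la_1-1}+q^{\la_2}+q^{\la_3+1}.
\end{equation}
To a symmetric function $Z=\sum_\la z_\la e_\la(x)$ of degree $n$, the sum being
over partitions with at most three parts, we attach the linear form $\ell_Z$ on
symmetric polynomials of degree $n$ in $\a,\b,\g$ defined by
$\ell_Z(m_\la)=z_\la$.

\begin{prop}\label{char}
Let $\mu_1>\mu_2>\mu_3\ge0$. Then $X_\mu$ is the unique function
$Z=\sum_{\la\ge\mu}z_\la e_\la$ such that $\ell_Z\circ D_3=E_\mu\ell_Z$ and
\begin{equation}\label{lead}
z_\mu=[\mu_1-2]!\,[\mu_2-1]!\,[\mu_3]!\;
[\mu_1-\mu_2]\,[\mu_2-\mu_3]\,[\mu_1-\mu_3-1].
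\end{equation}
\end{prop}

\begin{proof}
First let $q,t$ be independent, and write
$m_\la=\sum_{\nu\le\la}c_{\la\nu}P_\nu$ in the variables $\a,\b,\g$. The two
expansions $\sum g_\la(x)m_\la=\sum Q_\nu(x)P_\nu$ of the Cauchy kernel
([M, VI, \S2, \S4]) give $Q_\mu=\sum_{\la\ge\mu}c_{\la\mu}g_\la$, with
$c_{\mu\mu}=1$. The linear form $m_\la\mapsto c_{\la\mu}$ extracts the
coefficient of $P_\mu$. Hence it is an eigenvector of the transposed Macdonald
operator, with the eigenvalue of $P_\mu$. Recall that $J_\mu=c'_\mu Q_\mu$, where
$c'_\mu=\prod_u(1-q^{\arm(u)+1}t^{\leg(u)})$.

The functions $J_\mu$ and $g_\la$ are regular at $t=q\iv$, and there $g_\la$
becomes $(-q\iv)^ne_\la$. So the products $c'_\mu c_{\la\mu}$ are regular at
$t=q\iv$ as well. Specializing, we find that $X_\mu$ is a combination of the
$e_\la$ with $\la\ge\mu$, that it satisfies the eigenvalue equation, and that
$z_\mu=\prod_u[\arm(u)+1-\leg(u)]$. The three rows contribute to this product
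the factors
\[
[\mu_1-2]!\,[\mu_1-\mu_3-1]\,[\mu_1-\mu_2],\qquad
[\mu_2-1]!\,[\mu_2-\mu_3],\qquad [\mu_3]!.
\]
This gives (\ref{lead}).

Suppose that the difference $Z$ of two solutions is non-zero. Take $\la>\mu$
minimal such that $\ell_Z(m_\la)\ne0$. Then (\ref{tri}) implies that
$E_\la=E_\mu$. So $(\la_1-1,\la_2,\la_3+1)$ is a permutation of the weakly
decreasing sequence $(\mu_1-1,\mu_2,\mu_3+1)$. Comparing partial sums we obtain
$\la\le\mu$, a contradiction.
\end{proof}

\section{Chains of three cliques}

\para
A natural unit interval graph $G$ on $\{1,\dots,n\}$ is given by its area
sequence $(d_1,\dots,d_n)$, where $d_1=0$ and $0\le d_{j+1}\le d_j+1$. The
neighbours of $j$ which are smaller than $j$ are $j-d_j,\dots,j-1$. We normalize
the chromatic quasisymmetric function of [SW] as
\[
X_G=\sum_{\kappa}x_{\kappa(1)}\cdots x_{\kappa(n)}
\prod_{\substack{i<j\\ i,j\text{ adjacent}}}v^{\sgn(\kappa(j)-\kappa(i))},
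\]
where $\kappa$ runs over the proper colourings of $G$ by positive integers. It
is a symmetric function, and its value at $v=1$ is the chromatic symmetric
function of [St].

For $a,b,c\ge0$ we define a natural unit interval graph $\Gamma(a,b,c)$ with
$a+b+c+2$ vertices. In increasing order, the vertices are a set $L$ of size $a$,
a vertex $u$, a set $M$ of size $b$, a vertex $w$, and a set $R$ of size $c$.
The edges are those of the three cliques $L\cup\{u\}$, $\{u\}\cup M\cup\{w\}$
and $\{w\}\cup R$. Put
\[
Y(a,b,c)=\frac{X_{\Gamma(a,b,c)}}{[a]!\,[b]!\,[c]!}.
\]
Summing over the permutations of the colours inside $L$, $M$ and $R$ produces
the factor $[a]![b]![c]!$. Hence $Y(a,b,c)$ is the sum over the colours
$i=\kappa(u)$, $j=\kappa(w)$ and over the \emph{sets} of colours of $L,M,R$.
Apart from the monomial in $x$, a term has the factor $v^{\sgn(j-i)}$, and a
colour $s$ contributes the factor
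\begin{equation}\label{wts}
v^{\sgn(i-s)},\qquad v^{\sgn(s-i)+\sgn(j-s)},\qquad v^{\sgn(s-j)}
\end{equation}
if it occurs in $L$, $M$, $R$ respectively.

\begin{lem}\label{Ytri}
Let $\nu_1>\nu_2>\nu_3\ge0$. Then $Y(\nu_1-1,\nu_2-1,\nu_3)$ is a combination of
the $e_\la$ with $\la\ge\nu$, and the coefficient of $e_\nu$ is
$[\nu_1-\nu_2][\nu_2-\nu_3]$.
\end{lem}

\begin{proof}
The vertex set is the disjoint union of the cliques $L\cup\{u\}$, $M\cup\{w\}$
and $R$, of sizes $\nu_1,\nu_2,\nu_3$. So only those $m_\rho$ with
$\rho\le\nu'$ occur, and they span the same space as the $e_\la$ with
$\la\ge\nu$. The coefficient of $e_\nu$ is that of $x^{\nu'}$. In a colouring
with this monomial, the three cliques use the first $\nu_1$, $\nu_2$ and $\nu_3$
colours. Such a colouring is proper exactly when $\nu_2<i\le\nu_1$ and
$\nu_3<j\le\nu_2$, and its weight is
$v^{2i-1-\nu_1-\nu_2}\,v^{2j-1-\nu_2-\nu_3}$. Summing over $i,j$ gives the
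assertion.
\end{proof}

\para
For a function $f$ of $\a,\b,\g$, put $\tau^{(i,j,k)}f=f(v^i\a,v^j\b,v^k\g)$.
We define a difference operator
\[
\CQ=c_0\tau^{(1,0,-1)}+c_1\tau^{(-1,2,-1)}+c_2\tau^{(1,-2,1)}
+c_3\tau^{(-1,0,1)},
\]
where
\begin{align*}
\ve^2c_0&=\frac{-\theta(\a,\g)}{(\a-v\b)(\g-v\iv\b)},&
\ve^2c_1&=\frac{v}{(\a-v\b)(\g-v\b)},\\
\ve^2c_2&=\frac{v\iv}{(\a-v\iv\b)(\g-v\iv\b)},&
\ve^2c_3&=\frac{-\theta(\g,\a)}{(\g-v\b)(\a-v\iv\b)}.
\end{align*}
Note that $\CQ$ commutes with the exchange of $\a$ and $\g$. Let
$f(z)=(1+\a z)(1+\b z)(1+\g z)$, and let $f_0,f_1,f_2,f_3$ be the images of $f$
under the four shifts in $\CQ$, in the order written.

\begin{lem}\label{kill}
We have $\sum_ic_if_i(z)=0$. That is, $\CQ$ annihilates $1$ and the three
elementary symmetric polynomials in $\a,\b,\g$.
\end{lem}

\begin{proof}
At $z=-v/\a$ we have $f_1=f_3=0$ and
\[
f_0=\frac{1-v^2}{\a^2}(\a-v\b)(\a-\g),\qquad
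f_2=\frac{1-v^2}{\a^2}(\a-v\iv\b)(\a-v^2\g),
\]
so that $c_0f_0+c_2f_2=0$. At $z=-v\iv/\a$ we have $f_0=f_2=0$ and
\[
f_1=\frac{1-v^{-2}}{\a^2}(\a-v\b)(\a-v^{-2}\g),\qquad
f_3=\frac{1-v^{-2}}{\a^2}(\a-v\iv\b)(\a-\g),
\]
so that $c_1f_1+c_3f_3=0$. By symmetry the sum also vanishes at
$z=-v^{\pm1}/\g$. Since it has degree at most three in $z$, it is zero.
\end{proof}

\begin{prop}\label{gen}
Let $\Pi=\prod_sf(x_s)=\sum_\la e_\la(x)\,m_\la(\a,\b,\g)$. Then
\[
\CQ\,\Pi=\sum_{a,b,c\ge0}Y(a,b,c)\,\a^a\b^b\g^c .
\]
In particular $Y(a,b,c)=Y(c,b,a)$, and $\CQ$ maps symmetric polynomials to
polynomials.
\end{prop}

\begin{proof}
It is enough to work with finitely many variables $x_1,\dots,x_N$. We read the
colours in increasing order. We say that we are in state $0,1,2,3$ according as
we have passed neither of the colours $i,j$, only $i$, only $j$, or both. By
(\ref{wts}), a colour $s\ne i,j$ read in state $p$ contributes $f_p(x_s)$ to the
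generating function. The colour $i$ may also occur in $R$, and the colour $j$
may also occur in $L$. Hence the right hand side is the $(0,3)$-entry of
$A(x_1)\cdots A(x_N)$, where $A(z)$ is the $4\times4$ matrix with diagonal
$f_0,\dots,f_3$ whose other non-zero entries are
\begin{align*}
A_{01}&=vz(1+v\iv\g z),& A_{13}&=z(1+v\iv\a z),\\
A_{02}&=v\iv z(1+v\a z),& A_{23}&=z(1+v\g z).
\end{align*}
For these four entries we have $A_{pr}=k_{pr}(f_p-f_r)$, with
\[
k_{01}=\frac{v}{\ve(\a-v\b)},\quad k_{13}=\frac{-1}{\ve(\g-v\b)},\quad
k_{02}=\frac{-v\iv}{\ve(\g-v\iv\b)},\quad k_{23}=\frac{1}{\ve(\a-v\iv\b)}.
\]
Observe that $c_1=-k_{01}k_{13}$ and $c_2=-k_{02}k_{23}$.

For a quadruple $F=(F_0,\dots,F_3)$, let $B(F)$ be the matrix with diagonal $F$,
with entries $k_{pr}(F_p-F_r)$ in the four places above, with $(0,3)$-entry
$\sum_pc_pF_p$, and with zeros elsewhere. By Lemma \ref{kill} we have
$A(z)=B(f_0(z),\dots,f_3(z))$. We claim that $B(F)B(F')=B(FF')$, where $FF'$ is
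the componentwise product. This is immediate except for the $(0,3)$-entry. That
entry of the left hand side is
\[
\sum_{p=0}^3c_p\bigl(F_0F'_p+F_pF'_3-(F_0-F_p)(F'_p-F'_3)\bigr)
=\sum_{p=0}^3c_p(F_pF'_p+F_0F'_3),
\]
and $\sum_pc_p=0$ by Lemma \ref{kill}. The claim follows. Hence the
$(0,3)$-entry of $A(x_1)\cdots A(x_N)$ is $\sum_pc_p\prod_sf_p(x_s)=\CQ\,\Pi$.
\end{proof}

\section{A shift operator}

\para
We introduce two further operators,
\[
D_2=\theta(\a,\g)T_\a+\theta(\g,\a)T_\g,\qquad
\CP=\frac{1}{\ve(\a-\g)}\bigl(\tau^{(1,0,-1)}-\tau^{(-1,0,1)}\bigr).
\]
For $a>c$ we have $\CP(\a^c\g^c)=0$ and
\begin{equation}\label{Pm}
\CP(\a^a\g^c+\a^c\g^a)=[a-c]\sum_{i=c}^{a-1}\a^i\g^{a+c-1-i}.
\end{equation}

\begin{prop}\label{inter}
The following identities of difference operators hold.
\begin{enumerate}
\item $\CP D_2=v(T_\a+T_\g)\CP$.
\item $\CQ D_3=(vD_2+v^2T_\b)\CQ$.
\end{enumerate}
Consequently $\CP\CQ D_3=q(T_\a+T_\b+T_\g)\CP\CQ$.
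\end{prop}

\begin{proof}
All the operators in (i) and (ii) commute with the exchange of $\a$ and $\g$.

We show (i). The coefficient of $\tau^{(3,0,-1)}$ is $1/\ve(v\a-v\iv\g)$ on both
sides, and by symmetry the coefficients of $\tau^{(-1,0,3)}$ agree. The only
other shift is $\tau^{(1,0,1)}$. Its coefficients agree since both sides
annihilate $1$.

We show (ii). Let $\CR$ be the difference of the two sides. It involves eight
shifts. Each of $\tau^{(-1,4,-1)}$, $\tau^{(3,-2,1)}$ and $\tau^{(3,0,-1)}$
arises from one term on each side. The vanishing of their coefficients in $\CR$
amounts to
\begin{align*}
c_1\,\theta(v^2\b,v\iv\a)\,\theta(v^2\b,v\iv\g)&=v^2\,T_\b(c_1),\\
c_2\,\theta(v\a,v^{-2}\b)\,\theta(\a,\g)&=v\,\theta(\a,\g)\,T_\a(c_2),\\
c_0\,\theta(v\a,\b)\,\theta(v\a,v\iv\g)&=v\,\theta(\a,\g)\,T_\a(c_0).
\end{align*}
These equalities follow from the definition of the $c_i$ and from
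\begin{align*}
\theta(v^2\b,v\iv\a)&=v\,\frac{\a-v\b}{\a-v^3\b},&
\theta(v\a,v^{-2}\b)&=v\,\frac{\a-v\iv\b}{v^2\a-v\iv\b},\\
\theta(v\a,\b)&=v\,\frac{\a-v\b}{v^2\a-v\b},&
\theta(v\a,v\iv\g)&=\frac{\a-\g}{v\a-v\iv\g}.
\end{align*}
By symmetry $\tau^{(1,-2,3)}$ and $\tau^{(-1,0,3)}$ do not occur in $\CR$
either. So $\CR$ is a combination of $\tau^{(1,2,-1)}$, $\tau^{(-1,2,1)}$ and
$\tau^{(1,0,1)}$.

By (\ref{tri}) the coefficients of the polynomial $f(z)$ are eigenfunctions of
$D_3$. So $\CR f(z)=0$ by Lemma \ref{kill}. But the images of $f(z)$ under the
three remaining shifts are linearly independent over $\mathbb Q(v,\a,\b,\g)$.
Indeed, only the third is non-zero at $z=-1/(v^2\b)$, and the first two are
distinct and have constant term $1$. Hence $\CR=0$.

The last assertion follows since $\CP$ commutes with $T_\b$.
\end{proof}

\begin{thm}\label{main}
Let $\mu_1>\mu_2>\mu_3\ge0$. Then
\begin{multline*}
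X_\mu=[\mu_1-2]!\,[\mu_2-1]!\,[\mu_3]!\\
\times\sum_{s=0}^{\mu_3}\,[\mu_1-\mu_3-1+2s]\;
Y(\mu_1-1+s,\ \mu_2-1,\ \mu_3-s).
\end{multline*}
\end{thm}

\begin{proof}
Let $Z$ be the sum over $s$. Since $\mu_1-2\ge\mu_3$, Proposition \ref{gen} and
(\ref{Pm}) show that $Z$ is the coefficient of
$\a^{\mu_1-2}\b^{\mu_2-1}\g^{\mu_3}$ in $\CP\CQ\,\Pi$. Hence, for every
symmetric polynomial $g$ of degree $n$, $\ell_Z(g)$ is the coefficient of this
monomial in $\CP\CQ g$. The operator $q(T_\a+T_\b+T_\g)$ is diagonal on
monomials, and it multiplies this one by $E_\mu$. By Proposition \ref{inter} we
obtain $\ell_Z\circ D_3=E_\mu\ell_Z$.

Now apply Lemma \ref{Ytri} to $\nu=(\mu_1+s,\mu_2,\mu_3-s)$. It shows that $Z$
involves only those $e_\la$ with $\la\ge\mu$, and that $e_\mu$ occurs only in
the term $s=0$, with coefficient
$[\mu_1-\mu_3-1][\mu_1-\mu_2][\mu_2-\mu_3]$. The theorem follows from
Proposition \ref{char}.
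\end{proof}

\section{Unimodality}

\para\label{hess}
Let $\CL$ be the set of finite sums of the elements $[r]$, $r\ge1$, the empty
sum included. It is closed under products, by the Clebsch--Gordan formula.

Let $G$ be a natural unit interval graph with $e$ edges, and let $h(i)$ be the
largest vertex which is equal or adjacent to $i$. For a regular semisimple
endomorphism $S$ of $\mathbb C^n$, let $\Hess(S)$ be the variety of complete
flags $(V_i)$ such that $SV_i\subset V_{h(i)}$ for all $i$. These varieties form
a smooth projective family, of pure dimension $e$ and without odd cohomology
([DPS]). Brosnan and Chow [BC] proved that the monodromy of this family factors
through $S_n$, and that
\begin{equation}\label{BC}
\omega X_G=\sum_iv^{2i-e}\operatorname{ch}H^{2i}(\Hess(S),\mathbb C),
\end{equation}
where $\operatorname{ch}$ is the Frobenius characteristic. (This was conjectured
in [SW]. See [GP] for another proof.)

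\begin{lem}\label{lef}
The Schur coefficients of $Y(a,b,c)$ belong to $\CL$.
\end{lem}

\begin{proof}
Let $\CY(S)$ be the variety of partial flags
$V_a\subset V_{a+1}\subset V_{a+b+1}\subset V_{a+b+2}$ such that
\[
SV_a\subset V_{a+1},\qquad SV_{a+b+1}\subset V_{a+b+2}.
\]
For $G=\Gamma(a,b,c)$ these two conditions define $\Hess(S)$. So $\Hess(S)$ is
the fibre product over $\CY(S)$ of the complete flag bundles of $V_a$,
$V_{a+b+1}/V_{a+1}$ and $\mathbb C^n/V_{a+b+2}$. It follows that the $\CY(S)$
form a smooth projective family of pure dimension
$e'=e-\binom a2-\binom b2-\binom c2$.

The cohomology of $\Hess(S)$ is free over that of $\CY(S)$. It has a basis
consisting of monomials in the Chern classes of the tautological line bundles,
and these classes are invariant under the monodromy. Hence the monodromy on
$H^\bullet(\CY(S))$ factors through $S_n$, and (\ref{BC}) gives
\[
\omega Y(a,b,c)=\sum_iv^{2i-e'}\operatorname{ch}H^{2i}(\CY(S),\mathbb C).
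\]
An ample class on the partial flag variety restricts to a monodromy invariant
ample class on $\CY(S)$. The hard Lefschetz theorem, applied to each isotypic
component, proves the lemma.
\end{proof}

\para
We prove Theorem B. By Lemma \ref{reduce} we may assume that $\mu=(n)$ or that
$\mu_1>\mu_2>\mu_3\ge0$. In the first case $X_\mu=[n]!\,e_n$, since
$J_{(n)}=c'_{(n)}g_n$. In the second case Theorem \ref{main} and Lemma \ref{lef}
apply. In both cases the Schur coefficients of $X_\mu$ belong to $\CL$.

The coefficient of $x_1\cdots x_n$ is a combination of all the Schur
coefficients with positive integers as weights, so it also belongs to $\CL$. By
(\ref{hilb}) it lies in $v^{-d(\mu)}\mathbb Z[q]$. Since there is no
cancellation, so does each Schur coefficient. Finally, if $\varphi\in\CL$ and
$v^{d(\mu)}\varphi$ is a polynomial in $q$, then the coefficients of this
polynomial are non-negative, symmetric and unimodal about $d(\mu)/2$. This
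proves Theorem B. \qed

\section{Failure of the chromatic expansion}

\para\label{inv}
In this section $v=1$. Let $G$ be a natural unit interval graph with area
sequence $(d_j)$. Its chromatic polynomial is $X_G(1^N)=\prod_j(N-d_j)$. Let
$P(G)$ be the number of induced paths with three vertices, and put
\[
\delta(G)=P(G)-\sharp\{\text{pairs of distinct non-adjacent vertices}\}.
\]
Let $\pi(X)$ be the coefficient of $p_3p_1^{n-3}$ in a symmetric function $X$.
By the power sum expansion [St, Theorem 2.5], $\pi(X_G)$ is $P(G)$ plus twice
the number of triangles. There are $\sum_jd_j$ edges and $\sum_j\binom{d_j}2$
triangles. Hence
\begin{equation}\label{pi}
\pi(X_G)=\delta(G)+\binom n2-n+\sum_j(d_j-1)^2 .
\end{equation}

From now on let $\mu=(a,4,1)$ with $a\ge7$, so that $n=a+5$. Put
$\Gamma=\Gamma(a-1,3,1)$ and $\Gamma^+=\Gamma(a,3,0)$. Theorem \ref{main} reads
\begin{equation}\label{mix}
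(a-1)X_\mu=(a-2)X_\Gamma+X_{\Gamma^+}.
\end{equation}
The coefficient of $x_1\cdots x_n$ is $n!$ for every graph with $n$ vertices,
and hence also for $X_\mu$. So if $F_{\mu,1}=X_\mu$ is a sum as in (*), the sum
has exactly one term. We assume that $X_\mu=X_G$ for a natural unit interval
graph $G$, and we shall derive a contradiction.

\begin{lem}\label{invG}
\begin{enumerate}
\item The chromatic polynomial of $G$ is
\[
N(N-1)\cdots(N-a+1)\cdot(N-1)(N-2)^2(N-3)(N-4).
\]
\item $\delta(G)=0$.
\item $G$ has two cliques whose union has $a+4$ vertices.
\item Among the proper colourings of $G$ by $1,\dots,a$, the proportion of those
of type $(2^5,1^{a-5})$ is $(a-4)/(a-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The area sequences of $\Gamma$ and $\Gamma^+$ both contain the multiset
$\{0,\dots,a-1\}\sqcup\{1,2,3,4\}$. The remaining entry is $1$ for $\Gamma$ and
$a$ for $\Gamma^+$. Since $(a-2)(N-1)+(N-a)=(a-1)(N-2)$, we obtain (i) from
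(\ref{mix}). In particular the remaining entry for $G$ is $2$.

In $\Gamma$ and in $\Gamma^+$, two non-adjacent vertices have exactly one common
neighbour, except for the pairs in $L\times R$, which have none. So
$\delta(\Gamma)=-(a-1)$ and $\delta(\Gamma^+)=0$. Now (\ref{pi}) and (\ref{mix})
give
\[
(a-1)\bigl(\delta(G)+1\bigr)=-(a-2)(a-1)+(a-1)^2,
\]
which proves (ii).

By Proposition \ref{char}, $m_{\mu'}$ occurs in $X_G$, and every $m_\rho$ which
occurs has $\rho\le\mu'$. So the largest union of $j$ independent sets of $G$
has $\mu'_1+\dots+\mu'_j$ vertices. The graph $G$ is the incomparability graph
of a poset. By Greene's theorem [Gr] on unions of chains and of antichains, the
largest union of $j$ cliques has $\mu_1+\dots+\mu_j$ vertices. This gives (iii).

The graph $\Gamma^+$ has no proper colouring with $a$ colours. So $X_G$ and
$X_\Gamma$ are proportional in $a$ variables, and we may compute the proportion
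in (iv) for $\Gamma$. The clique $L\cup\{u\}$ uses every colour. The type is
$(2^5,1^{a-5})$ exactly when the vertex of $R$ avoids the four colours of
$M\cup\{w\}$. This holds for $a-4$ of its $a-1$ possible colours.
\end{proof}

\para\label{sides}
By Lemma \ref{invG} (i), some vertex of $G$ has $a-1$ smaller neighbours.
Together with them it forms a clique $K$ of $a$ consecutive vertices. Each of
the five other vertices lies on the left or on the right of $K$. The
\emph{inner neighbours} of a right vertex are its smaller neighbours, and those
of a left vertex are its larger neighbours. They form a clique, and we call
their number the \emph{inner degree} of the vertex. Colouring $K$ first, and
then the other vertices from $K$ outwards, we see from Lemma \ref{invG} (i) that
the five inner degrees are $1,2,2,3,4$. Since $a\ge7$, a left vertex and a right
vertex are not adjacent and have no common neighbour. On each side, the inner
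degrees $b_1,b_2,\dots$, listed from $K$ outwards, satisfy $b_{i+1}\le b_i+1$.

A clique which is not contained in $K$ has at most five vertices. Since
$a+4>10$, one of the two cliques in Lemma \ref{invG} (iii) is contained in $K$.
So the other contains four vertices outside $K$, all on the same side. Reversing
the order of the vertices if necessary, we may assume that this is the right
side. Then the sequence $(b_i)$ of the right side satisfies $b_4\ge3$ or
$b_5\ge3$.

Suppose that $b_4\ge3$. If $b_4=4$, then $b_3=3$ and $b_2=2$. If $b_4=3$, then
$b_3=2$, and $b_1b_2$ is one of $12$, $21$, $41$, $42$. So $b_1b_2b_3b_4$ is one
of
\[
1234,\quad 2234,\quad 1223,\quad 2123,\quad 4123,\quad 4223,
\]
and the fifth vertex lies on the left or on the right. Suppose that
$b_4<3\le b_5$. Then $b_4=2$ and $b_5=3$, and the sequence is $41223$ or
$42123$. Thus there are fourteen possibilities for $G$.

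\para\label{table}
We compute $\delta(G)$ in each case. For the right side, label the vertices of
$K$ by $0,\dots,a-1$ from left to right, and label each right vertex by its
inner degree. Let $\sigma_{\rm right}$ be the sum, over the right vertices $y$,
of the labels of the inner neighbours of $y$. Define $\sigma_{\rm left}$ in the
same way for the reversed order.

The middle vertex of an induced path with three vertices lies between the two
ends. At least one end lies outside $K$, and the ends are not on opposite sides.
So the path has a well-defined outer end $y$. If $y$ has inner degree $b$, then
the number of paths with outer end $y$ is the sum of the labels of its inner
neighbours, minus $\binom b2$. Hence
$P(G)=\sigma_{\rm left}+\sigma_{\rm right}-11$. The number of non-adjacent pairs
is $\binom{a+5}2-\binom a2-12=5a-2$. It follows that
\[
\delta(G)=\sigma_{\rm left}+\sigma_{\rm right}-5a-9 .
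\]
For example, the sequence $2234$ gives
$\sigma_{\rm right}=(2a-3)+(a+1)+(a+3)+(a+6)=5a+7$. The complete list is as
follows.
\[
\begin{array}{c|c|c|c|c}
\text{left}&\text{right}&\sigma_{\rm left}&\sigma_{\rm right}&\delta(G)\\ \hline
1&2234,\ 4223&a-1&5a+7&a-3\\
2&1234,\ 4123&2a-3&4a+6&a-6\\
4&1223,\ 2123&4a-10&2a+7&a-12\\
-&22341&0&5a+11&2\\
-&42231&0&5a+10&1\\
-&42123&0&5a+3&-6\\
-&12342&0&4a+13&4-a\\
-&41232&0&4a+11&2-a\\
-&41223&0&4a+7&-2-a\\
-&12234,\ 21234&0&2a+15&6-3a
\end{array}
\]
By Lemma \ref{invG} (ii) we must have $a=12$, and $G$ is one of the two graphs
in the third line.

\para
It remains to exclude these two graphs. Fix a colouring of $K$ by
$1,\dots,12$, and extend it to a proper colouring of $G$ with the same colours,
uniformly at random. The four right vertices form a clique, so they use four
colours. At least ten vertices of $K$ have no neighbour on the right, and their
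colours play symmetric roles for the right side. So each of these colours is
used on the right with probability at most $4/10$.

The four neighbours of the left vertex are among these ten vertices. Hence the
expected number of colours used on the right, among the eight colours available
to the left vertex, is at least $4-16/10=12/5$. The colour of the left vertex is
uniform among those eight and independent of the right side. So the five
vertices outside $K$ receive distinct colours with probability at most
\[
1-\frac18\cdot\frac{12}5=\frac7{10}.
\]
By Lemma \ref{invG} (iv) this probability is $8/11>7/10$. This contradiction
completes the proof of Theorem A. \qed

\remarks
(i) The case $r=1$ of (*) does hold for many partitions. If $\mu_3=0$, then
Theorem \ref{main} says that $X_\mu$ is the function of the single graph
$\Gamma(\mu_1-1,\mu_2-1,0)$. By the proof of Lemma \ref{reduce}, (*) therefore
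holds for $r=1$ whenever $\mu$ does not contain $(3,2,1)$. It also holds when
$\arm(u)-\leg(u)\in\{0,1\}$ for all cells $u$ outside the first row, for example
for all staircases. Indeed, in that case only one term of the expansion of
$J^{(\a)}_{\mu'}$ in [HW] survives at $\a=-1$, and $X_\mu=X_{\mu'}$.

(ii) The partitions of Theorem A do not contain $(4,3,2,1)$. So their
Garsia--Haiman modules have unimodal Hilbert functions, although $X_\mu$ is not
the character of any single variety $\Hess(S)$ as in (\ref{BC}). Theorem B
concerns dimensions only, and does not produce a Lefschetz element in $R_\mu$.

\end{document}
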